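# Latin bitrades, triangle dissections and abelian groups by double counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drápal, Hämäläinen and Kala proved that a separated solution of the linear system of a spherical latin bitrade yields a separated dissection of a triangle. They, and independently Cavenagh and Wanless, also proved that every spherical latin trade embeds in a finite abelian group. We give short, self-contained proofs of both theorems. The dissection comes from one identity: the indicator function of a triangle is a sum of terms, each depending on at most two of its side lines. The embedding comes from a strict minimum principle. No surface topology, determinants or induction are used.

## 1. Statement and background

### Definitions

Let $V_1,V_2,V_3$ be disjoint finite sets, the *classes* of rows, columns and symbols. The elements of $V=V_1\cup V_2\cup V_3$ are *labels*.

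A *latin bitrade* $T=(W,B)$ consists of two disjoint nonempty subsets of $V_1\times V_2\times V_3$, the *white* and the *black* triples, with the following property. For each triple and each choice of two coordinates, exactly one triple of the other colour agrees with it in those coordinates. We assume that every label occurs in a triple. (In [DHK], $W=T^*$ and $B=T^\triangle$.)

A bitrade is *indecomposable* if it is not a disjoint union of two bitrades. It is *spherical* if it is indecomposable and $|V|=|W|+2$.

For $a\in W$, the system $\mathrm{Eq}(T,a)$ in the unknowns $\bar v$, $v\in V$, is
$$
\bar a_1=\bar a_2=0,\qquad \bar a_3=1,\qquad \bar w_1+\bar w_2=\bar w_3\quad (w\in W,\ w\ne a).
$$
A solution is *separated* if $v\mapsto\bar v$ is injective on each class.

Given a solution, let $\ell_v$ be the line $y=\bar v$, $x=\bar v$ or $x+y=\bar v$, according as $v$ is a row, a column or a symbol. For a triple $t$ of either colour, let $\Delta(t)$ be the closed triangle bounded by $\ell_{t_1},\ell_{t_2},\ell_{t_3}$. If these lines are concurrent, $\Delta(t)$ is their common point and is called *degenerate*. Thus $\Delta(w)$ is a point for every white $w\neq a$, and
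$$
\Delta(a)=\Sigma:=\{(x,y): x\ge0,\ y\ge0,\ x+y\le1\}.
$$

Triangles *dissect* $\Sigma$ if their union is $\Sigma$ and their interiors are pairwise disjoint. We then call them *tiles*. The dissection is *separated* if no point is a vertex of six tiles, and the sides of tiles on any one line, if there are any, form a single segment. The map $(x,y)\mapsto(x+y/2,\sqrt3\,y/2)$ makes all our triangles equilateral.

A *homotopy* of $W$ to an abelian group $A$ is a map $\sigma:V\to A$ with $\sigma(w_1)+\sigma(w_2)=\sigma(w_3)$ for all $w\in W$. It is an *embedding* if it is injective on each class. Let $G(T)$ be the abelian group with generators $V$ and relations $w_1+w_2=w_3$, $w\in W$. Let $H(T)$ be its subgroup generated by the differences of labels of the same class.

### The theorem

**Theorem.** *Let $T=(W,B)$ be a spherical latin bitrade and let $a\in W$.*

(i) *$\mathrm{Eq}(T,a)$ has a unique rational solution.*

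(ii) *The nondegenerate triangles $\Delta(c)$, $c\in B$, dissect $\Sigma$.*

(iii) *If the solution is separated, then no $\Delta(c)$, $c\in B$, is degenerate, and the dissection is separated.*

(iv) *Any two distinct labels of the same class receive different values under some homotopy of $W$ to a finite cyclic group. Each of $W$ and $B$ embeds in a finite abelian group.*

(v) *The group $H(T)$ is finite, and $W$ embeds in it.*

### Previously known proofs

The first main result of Drápal, Hämäläinen and Kala [DHK, Theorem 2.1] is (ii) and (iii) for separated solutions. Their proof first confines the triangles to $\Sigma$ (Lemmas 2.2 and 2.3). It then takes an extremal point at which the covering goes wrong and analyses the six sectors around it (Lemmas 3.1–3.7 and a final case analysis). They remark that there seems to be "no obvious single reason" why overlaps cannot occur. Part (i) is their Lemma 5.3, which they credit to earlier work.

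The extension of (ii) to all solutions is also known; it is quoted without proof in [DH, §2]. The study of these dissections through linear equations goes back to Tutte [T]. Gonçalves [G] uses a related approach to represent planar graphs by segments with three slopes.

The second main result of [DHK] is (iv) and (v) (Theorem 4.5, Corollary 4.6 and Theorem 5.7 there). Its proof analyses degenerate triangles, cuts the sphere along configurations called trigons, and glues homotopies inductively. The embedding theorem was proved independently by Cavenagh and Wanless [CW]. They work with the associated planar triangulation and a presentation matrix whose permanent and determinant agree up to sign. The group was later related to sandpile groups of directed graphs [BM, KLT].

### What is new

The statements are known, and the contribution is the proof. To my knowledge the following three arguments are new in this setting.

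1. A sum of squares gives (i).
2. Identity (3) below gives containment in $\Sigma$, covering and absence of overlaps at once, whether or not the solution is separated. It replaces all of the local geometric analysis.
3. To distinguish a label $u$ from another label, we sum over all base triples $a$ containing $u$, as in identity (5). By a short minimum principle, one of these base triples always works. This removes the need for trigons, induction, permanents and a drawing on the sphere.

Several ingredients are borrowed. Identity (3) is the familiar formula for the indicator of a monochromatic triple, and geometrically it is a form of the Brianchon–Gram relation. Reducing solutions modulo 1 and taking a product of the resulting homotopies is an idea of [DHK]. Lemma 2 can be read as a minimum principle for Tutte's directed networks [T]. It is analogous to the injectivity of the Abel–Jacobi map of a bridgeless graph [BN]. No result from these papers is assumed below.

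## 2. The pair principle and the linear system

Call a white and a black triple *adjacent* if they agree in two coordinates. This defines a graph $\Gamma$ on $W\cup B$. Every triple has three distinct neighbours, one differing from it in each coordinate. The bitrades contained in $T$ are exactly the nonempty unions of components of $\Gamma$. So $T$ is indecomposable if and only if $\Gamma$ is connected.

By the definition of a bitrade, each projection $t\mapsto(t_i,t_j)$, $i\ne j$, is injective on $W$ and on $B$, and has the same image on both. This gives:

**Pair principle.** *If $\Phi(t)$ is a sum of terms, each depending on at most two coordinates of $t$, then*
$$
\sum_{w\in W}\Phi(w)=\sum_{c\in B}\Phi(c).\tag{1}
$$

In particular $|W|=|B|$. For a function $f$ on $V$ and a triple $t$, write
$$f[t]=f(t_1)+f(t_2)+f(t_3).$$

**Lemma 1.** *Let $(W,B)$ be an indecomposable bitrade. If $f:V\to\mathbb Q$ satisfies $f[w]=0$ for all $w\in W$, then $f$ is constant on each class. Consequently the linear map $\mathbb Q^V\to\mathbb Q^W$, $f\mapsto(f[w])_{w\in W}$, has rank $|V|-2$, and $|V|\le|W|+2$.*

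*Proof.* Each term in the expansion of $f[t]^2$ involves at most two coordinates. So (1) gives
$$\sum_{c\in B}f[c]^2=\sum_{w\in W}f[w]^2=0.$$
Hence $f[t]=0$ for triples of both colours. Adjacent triples share two labels, so they have the same vector $(f(t_1),f(t_2),f(t_3))$. Since $\Gamma$ is connected, this vector is the same for all triples.

The kernel of the map is therefore given by three constants with sum zero, and it has dimension 2. ∎

From now on $T$ is spherical.

**Proof of (i).** Put $f_a(v)=-\bar v$ for rows and columns, and $f_a(v)=\bar v$ for symbols. Then $\mathrm{Eq}(T,a)$ says that $f_a(a_1)=f_a(a_2)=0$ and
$$
f_a[a]=1,\qquad f_a[w]=0\quad(w\in W,\ w\ne a).\tag{2}
$$
Since $|V|-2=|W|$, the map of Lemma 1 is onto, so (2) has a solution. It is unique up to adding constants with sum zero on the three classes. Exactly one choice of these constants gives $f_a(a_1)=f_a(a_2)=0$. ∎

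## 3. The dissection

**Proof of (ii).** Fix a point $p=(x,y)$ on none of the lines $\ell_v$. Define
$$
h(v)=y-\bar v,\qquad h(v)=x-\bar v,\qquad h(v)=\bar v-x-y
$$
for rows, columns and symbols respectively. Let $\varepsilon(v)\in\{1,-1\}$ be the sign of $h(v)$.

For any triple $t$, we have $p\in\Delta(t)$ if and only if $\varepsilon(t_1)=\varepsilon(t_2)=\varepsilon(t_3)$. Indeed, the sum $h[t]=\bar t_3-\bar t_1-\bar t_2$ does not depend on $p$. If it is nonzero, the numbers $h(t_i)/h[t]$ are the barycentric coordinates of $p$ with respect to $\Delta(t)$, and they are all positive exactly when the three signs agree. If it is zero, the signs cannot agree, and $\Delta(t)$ is a point different from $p$. Therefore
$$
\mathbf 1_{\Delta(t)}(p)=\frac{1+\varepsilon(t_1)\varepsilon(t_2)+\varepsilon(t_1)\varepsilon(t_3)+\varepsilon(t_2)\varepsilon(t_3)}4.\tag{3}
$$
The pair principle applies to the right-hand side. As $\Delta(w)$ is degenerate for every white $w\neq a$, we get
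$$
\sum_{c\in B}\mathbf 1_{\Delta(c)}(p)=\sum_{w\in W}\mathbf 1_{\Delta(w)}(p)=\mathbf 1_\Sigma(p).
$$
So, away from finitely many lines, the triangles $\Delta(c)$ cover each point of $\Sigma$ exactly once and cover no other point. Hence their interiors are disjoint. Taking closures shows that the union of the nondegenerate ones is $\Sigma$. ∎

**Proof of (iii).** Suppose that the solution is separated, so that distinct labels have distinct lines.

*No black triangle is degenerate.* A triple $c\in B$ has a neighbour $w\neq a$. If they differ in coordinate $k$, then
$$f_a[c]=f_a[c]-f_a[w]=f_a(c_k)-f_a(w_k)\ne0.$$
Thus $\bar c_1+\bar c_2\ne\bar c_3$.

*No point is a vertex of six tiles.* A tile with vertex $p$ has sides on two of the three lines through $p$ parallel to the sides of $\Sigma$. Two such lines determine two labels, and hence at most one black triple. So $p$ is a vertex of at most three tiles.

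*The sides on $\ell_v$ form a segment.* Let $\Gamma_v$ be the subgraph of $\Gamma$ induced by the triples containing $v$. Each of its vertices has degree 2, so it is a union of disjoint cycles.

If there were more than one cycle, we could replace $v$ by a new label in all triples of one of them. This neither creates nor destroys an adjacency. The result would be an indecomposable bitrade with $|W|$ white triples and $|W|+3$ labels, contrary to Lemma 1. So $\Gamma_v$ is a single cycle, and it stays connected when $a$, if present, is deleted.

The tiles with a side on $\ell_v$ are exactly the $\Delta(c)$ with $c$ a black vertex of $\Gamma_v$. Let $w\neq a$ be a white vertex of $\Gamma_v$. Each of its two neighbours $c$ in $\Gamma_v$ shares with it the label $v$ and one further label. So the point $\Delta(w)$ is an endpoint of the side of $\Delta(c)$ on $\ell_v$. Consecutive sides along $\Gamma_v-a$ therefore meet, and their union is a segment. ∎

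## 4. The embedding

We now let $a$ vary over $W$. The solutions are not assumed to be separated.

**Lemma 2.** *For all $a\in W$, $i\in\{1,2,3\}$ and $v\in V_i$, we have $f_a(a_i)-f_a(v)<1$.*

*Proof.* We use only (2), which is symmetric in the three classes, so we may take $i=1$. Let $\mu$ be the minimum of $f_a$ on the rows. We must show that $f_a(a_1)-\mu<1$. Call a triple $t$ *low* if $f_a(t_1)=\mu$. If $a$ is low there is nothing to prove, so assume that it is not.

Let $P$ be the set of low white triples. Let $Q$ be the set of white triples that have the same column and symbol as some low black triple.

By the pair principle, each column occurs equally often among the low white and the low black triples, and so does each symbol. Hence $P$ and $Q$ have the same multiset of columns and the same multiset of symbols. The same then holds for
$$P'=P\setminus Q\qquad\text{and}\qquad Q'=Q\setminus P.$$
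In particular $|P'|=|Q'|$. This common size is at least 2:

- If it were 0, then $P=Q$, so a neighbour of a low triple would be low even when it differs in the row. By connectivity all triples would be low, but $a$ is not.
- If it were 1, two distinct white triples would have the same column and symbol.

Now subtract the sums of $f_a[w]$ over $Q'$ and over $P'$. The columns and symbols cancel, leaving
$$
\sum_{w\in Q'}f_a[w]-\sum_{w\in P'}f_a[w]=\sum_{w\in Q'}\bigl(f_a(w_1)-\mu\bigr).\tag{4}
$$
Every term on the right is positive, because no triple of $Q'$ is low. By (2), the left side can be positive only if $a\in Q'$, and then it equals 1. So $f_a(a_1)-\mu$ is one of at least two positive numbers with sum 1. ∎

**Proof of (iv).** Let $N$ be a common denominator of all the numbers $f_a(v)$, $a\in W$, $v\in V$. For $a\in W$ define
$$\sigma_a:V\to\mathbb Z/N\mathbb Z,\qquad \sigma_a(v)=N\bar v \bmod N,$$
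where $\bar v$ is given by the solution of $\mathrm{Eq}(T,a)$. This is a homotopy, since the one omitted equation, at $a$ itself, reads $0+0\equiv N$.

Let $u\ne v$ be labels in $V_i$. Let $\delta_u$ be the indicator function of $u$, and put
$$g=\sum_{a\in W:\ a_i=u}f_a.$$
By (2), $g[w]=\delta_u[w]$ for every $w\in W$. By Lemma 1, $g-\delta_u$ is constant on $V_i$. So $g(u)-g(v)=1$, that is,
$$
\sum_{a\in W:\ a_i=u}\bigl(f_a(u)-f_a(v)\bigr)=1.\tag{5}
$$
Some term of this sum is positive, and by Lemma 2 it is less than 1. It is therefore not an integer, and for the corresponding $a$ we have $\sigma_a(u)\ne\sigma_a(v)$.

It follows that
$$\sigma=(\sigma_a)_{a\in W}:V\to(\mathbb Z/N\mathbb Z)^W$$
is an embedding of $W$. The bitrade $(B,W)$ is also spherical, so $B$ embeds in a finite abelian group as well. ∎

**Proof of (v).** The homotopy $\sigma$ extends to a homomorphism on $G(T)$. So distinct labels of the same class remain distinct in $G(T)$. For a fixed $a\in W$, the map sending $v\in V_i$ to $v-a_i$ is then an embedding of $W$ in $H(T)$.

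Every homomorphism $G(T)\to\mathbb Q$ is constant on each class, by Lemma 1 applied after changing signs on the symbols. It therefore vanishes on $H(T)$. As $G(T)$ is finitely generated, $H(T)$ lies in its torsion subgroup, which is finite. ∎

## References

[BM] S. R. Blackburn and T. A. McCourt, *Triangulations of the sphere, bitrades and abelian groups*, Combinatorica 34 (2014); arXiv:1112.5423.

[BN] M. Baker and S. Norine, *Riemann–Roch and Abel–Jacobi theory on a finite graph*, Adv. Math. 215 (2007), 766–788.

[CW] N. J. Cavenagh and I. M. Wanless, *Latin trades in groups defined on planar triangulations*, J. Algebraic Combin. 30 (2009), 323–347; arXiv:0807.2707.

[DH] A. Drápal and C. Hämäläinen, *An enumeration of equilateral triangle dissections*, Discrete Appl. Math. 158 (2010); arXiv:0910.5199.

[DHK] A. Drápal, C. Hämäläinen and V. Kala, *Latin bitrades, dissections of equilateral triangles and abelian groups*, J. Combin. Des. 18 (2010); arXiv:0907.1789. Numbering refers to the arXiv version.

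[G] D. Gonçalves, *3-colorable planar graphs have an intersection segment representation using 3 slopes*, in: Graph-Theoretic Concepts in Computer Science (WG 2019), 351–363.

[KLT] T. Kálmán, S. Lee and L. Tóthmérész, *The sandpile group of a trinity and a canonical definition for the planar Bernardi action*, arXiv:1905.01689.

[T] W. T. Tutte, *The dissection of equilateral triangles into equilateral triangles*, Proc. Cambridge Philos. Soc. 44 (1948), 463–482.
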